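\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\dv}{div}
\newcommand{\oD}{\overline D}
\newcommand{\T}{\mathcal T}

\begin{document}

\title{The Inverse Problem of Elliptic Growth}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Moving boundaries, elliptic growth, inverse problem, area preserving diffeomorphisms, Schr\"odinger operator}

\begin{abstract}
We determine, in every dimension, all the media that produce a given regular family of interfaces by elliptic growth from a point. For the operator $\nabla\cdot\lambda\nabla$ the only obstruction is the balance of volume. The admissible weights $\lambda$ are parametrized by one positive function of time and depend on the data in a Lipschitz manner. Two growth processes with nearby sources determine $\lambda$ up to a constant factor. In the plane, every smooth embedded solution of the equation of area preserving diffeomorphisms is an elliptic growth. For the operator $\Delta-u$ the potential is unique, and every smooth expanding family of topological balls occurs, with $u\ge0$ after a change of time.
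\end{abstract}

\maketitle

\section{Introduction}

The front of a fluid injected into a homogeneous porous layer moves by Laplacian growth \cite{Ben}, a process that conserves infinitely many moments of the wet region \cite{Ri}. An inhomogeneous layer leads to the \emph{elliptic growth} of Khavinson, Mineev-Weinstein and Putinar \cite{KMP}. In growth of \emph{Beltrami type}, the boundary $\Gamma(t)$ of a domain $D(t)\subset\mathbb R^d$ has the normal velocity $V$ given by
\begin{equation}\label{bel}
\nabla\cdot\lambda\nabla p=\delta_0\ \text{ in }D(t),\qquad p=0,\quad V=\lambda\,\partial_np\ \text{ on }\Gamma(t),
\end{equation}
where $\lambda>0$ is a scalar weight. In growth of \emph{Schr\"odinger type} the law is
\begin{equation}\label{sch}
(\Delta-u)P=\delta_0\ \text{ in }D(t),\qquad P=0,\quad V=\partial_nP\ \text{ on }\Gamma(t).
\end{equation}

It is shown in \cite{KMP} that a planar growth of Beltrami type with a source of strength $2\pi$, parametrized by the stream function $q$, solves the equation of area preserving diffeomorphisms
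\begin{equation}\label{ap}
\Im(\overline{z_t}\,z_q)=1 .
\end{equation}
The same paper asks whether the ``movie'' $t\mapsto\Gamma(t)$ determines $\lambda$. It observes that all radial weights produce concentric discs, and suggests that a second movie should remove the ambiguity. It also presents explicit solutions of \eqref{ap} whose weight is left undetermined.

Martin \cite{Ma1} asked which nested families of domains can be produced by elliptic growth. He proved that, for the Schr\"odinger type and at a single instant, the linearized map from potentials to velocities has dense range. In \cite{Ma2} he developed a weak formulation and reduced a different inverse problem, on a fixed domain, to Calder\'on's problem. Ross and Witt Nystr\"om \cite{RW1} realized smooth increasing families of planar domains as weighted Hele-Shaw flows. In their model the pressure is harmonic, so the weight is the quotient of two known quantities, whereas in \eqref{bel} the pressure depends nonlocally on the unknown weight. Exact solutions for special weights were found in \cite{Lo}. The domains grown from a point by \eqref{bel} are the mean value sets of the operator, which are studied for a given operator in \cite{BH,AB}. The recovery of permeability from front positions and pressures has been treated by Bayesian methods \cite{IPT}. We know of no earlier existence or uniqueness theorem for the nonlinear inverse problem posed in \cite{KMP,Ma1}.

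In this article we solve that problem for regular movies in all dimensions $d\ge2$. The main result, Theorem \ref{main}, says that if $|D(t)|=t$, then \emph{for every positive function $M(t)$ of suitable regularity exactly one weight produces the movie and has maximum $M(t)$ on $\Gamma(t)$}. The proof rests on the fact that the time derivative of the pressure solves a Neumann problem whose data can be read off the movie. This turns the inverse problem into a nonlinear Volterra equation of the second kind. The article is arranged as follows.

- Section 2 defines movies and fixes their scaling.

- Section 3 derives the Volterra equation and the estimates that we need.

- Section 4 proves stability, uniqueness and existence for the Beltrami type.

- Section 5 constructs smooth weights and proves the converse of the result of \cite{KMP} on equation \eqref{ap}.

- Section 6 treats the Schr\"odinger type and answers Martin's question for smooth families of topological balls.

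- Section 7 shows that two movies with nearby sources determine the weight up to a constant factor.

- Section 8 revisits the examples of \cite{KMP}, and Section 9 lists what remains open.

\subsection{List of notations and conventions}
\mbox{}

$\omega$ is the volume of the unit ball, and $\tau_0(x)=\omega|x|^d$;

$n$ is the outer unit normal, and boundary integrals are taken with respect to surface measure;

$L=\nabla\cdot\lambda\nabla$ and $\sigma=1/\lambda$;

$\|h\|_{\nu,t}=\big(t^{-1}\int_{D(t)}|h|^\nu dx\big)^{1/\nu}$;

$e_K(t)=\exp(Kt^2)$;

\emph{smooth} means $C^\infty$, and $C$ is a constant that may change from line to line.

\section{Movies}

\subsection{The arrival time}
Let $D(T)$ be a bounded domain containing $0$. Let $\tau:\oD(T)\to[0,T]$ be continuous, vanish only at $0$, and equal $T$ exactly on $\partial D(T)$. Suppose that $\tau$ is of class $C^3$ without critical points on $\oD(T)\setminus\{0\}$, and that
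\begin{equation}\label{round}
\nabla^j(\tau-\tau_0)=o(|x|^{d-j})\quad\text{as }x\to0,\qquad 0\le j\le3,
\end{equation}
where $\nabla^j$ stands for the derivatives of order $j$. We call the family $D(t)=\{\tau<t\}$, $0<t\le T$, a \emph{movie}. Its \emph{fronts} $\Gamma(t)=\{\tau=t\}$ are topological spheres. Condition \eqref{round} says that the fronts are asymptotically round at the source. Proposition \ref{forward} shows that smooth weights produce such fronts.

A movie is \emph{normalized} if $|D(t)|=t$. It is \emph{smooth} if $\tau$ is smooth off the origin, and \emph{standard} (a term borrowed from \cite{RW1}) if in addition $\tau=\tau_0$ near the origin. Put
\[
V=|\nabla\tau|^{-1},\qquad X=Vn=|\nabla\tau|^{-2}\nabla\tau,\qquad F=-V\dv X .
\]
For $\varphi$ of class $C^1$, the divergence theorem and the coarea formula give
\begin{equation}\label{transport}
\frac d{dt}\int_{\Gamma(t)}\varphi V=\int_{\Gamma(t)}V\dv(\varphi X)=\int_{\Gamma(t)}(V^2\partial_n\varphi-F\varphi).
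\end{equation}
By \eqref{round}, $\int_{\Gamma(t)}V\to1$ as $t\to0$. For a normalized movie $\int_{\Gamma(t)}V=1$, and hence $\int_{\Gamma(t)}F=0$, for all $t$.

\subsection{Rescaling}
As $t\to0$, the rescaled domains $t^{-1/d}D(t)$ converge in $C^3$ to the ball of volume one. Together with this ball they form a compact family, so the constants in the Sobolev, trace and elliptic estimates on them do not depend on $t$. The quantity $\|h\|_{\nu,t}$ is the $L^\nu$ norm of the rescaled function $h(t^{1/d}y)$. Set
\[
U=\tau^{2-2/d}V^2,\qquad \kappa(t)=t^{2-1/d}\max_{\Gamma(t)}|F| .
\]
For $\tau=\tau_0$ the function $U$ is constant and $F=0$. By \eqref{round}, for every movie $U$ extends to a positive continuous function on $\oD(T)$, and $\kappa$ is bounded with $\kappa(0+)=0$. Consequently
\[
\eta_K:=\sup_{0<t\le T}\kappa(t)\min\{1,(Kt^2)^{-1/(4d)}\}\longrightarrow0\qquad(K\to\infty).
\]
For a normalized movie,
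\[
\|e_K(\tau)\|^\nu_{\nu,t}=t^{-1}\int_0^te^{\nu Ks^2}ds\le e_K(t)^\nu\min\{1,(Kt^2)^{-1}\}\qquad(\nu\ge1).
\]
Therefore $|h|\le e_K(\tau)$ on $D(t)$ implies
\begin{equation}\label{volt}
\kappa(t)\|h\|_{4d,t}\le\eta_Ke_K(t),\qquad \kappa(t)\|h\|_{d,t}^{1/2}\le\eta_Ke_K(t)^{1/2}.
\end{equation}

\subsection{Continuation to the source}
For questions of existence, growth from an initial domain reduces to growth from a point.

\begin{lem}\label{back}
Let $D(t)$, $t_1\le t\le T$, be bounded domains whose boundaries move smoothly with positive normal velocity. Suppose that $0\in D(t_1)$ and that $\oD(t_1)$ is diffeomorphic to a closed ball. Then, after a shift of time, the family is the final part of a standard movie. If $|D(t)|-t$ is constant, this movie can be chosen normalized.
\end{lem}

\begin{proof}
By the disc theorem \cite[Ch.~8]{Hi} there is a diffeomorphism $\Phi$ of $\oD(t_1)$ onto the closed unit ball that is an orthogonal map near $0$. Put $\rho=|\Phi|$ and extend the arrival time $\tau$ smoothly a little into $D(t_1)$. In a thin collar $1-\epsilon\le\rho\le1$ we have $\nabla\rho\cdot\nabla\tau>0$. Let $\chi$ increase from $0$ to $1$ within $(1-\epsilon,1)$, and choose $b$ with $\rho-b<\tau$ on the collar. Then
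\[
g=\chi(\rho)\tau+(1-\chi(\rho))(\rho-b)
\]
satisfies $\nabla\rho\cdot\nabla g>0$ off the origin. It continues $\tau$, and its level sets near $0$ are concentric spheres. It remains to relabel these level sets. For the last assertion, label them by the enclosed volume.
\end{proof}

\section{Elliptic growth as a Volterra equation}

A \emph{weight} is a positive continuous function on $\oD(T)$ that is locally H\"older continuous on $\oD(T)\setminus\{0\}$. It \emph{generates} the movie if \eqref{bel} holds for all $t\in(0,T]$. Since $\lambda\partial_np$ is the density of the $L$-harmonic measure, this means that for all $t$
\begin{equation}\label{mean}
\int_{\Gamma(t)}\psi V=\psi(0)\qquad\text{whenever }\psi\in C(\oD(t))\text{ and }L\psi=0\text{ in }D(t).
\end{equation}
Taking $\psi=1$ shows that the movie must be normalized. We assume this in Sections 3--5.

\subsection{A Neumann problem}
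For positive $\lambda\in C(\oD(T))$, let $w_t\in H^1(D(t))$ be the weak solution of
\begin{equation}\label{neu}
Lw_t=0\ \text{ in }D(t),\qquad\lambda\partial_nw_t=t^{2-2/d}F\ \text{ on }\Gamma(t),\qquad w_t(0)=0 .
\end{equation}

\begin{prop}\label{crit}
A weight $\lambda$ generates the movie if and only if $U\sigma-w_t$ is constant on $\Gamma(t)$ for every $t$.
\end{prop}

\begin{proof}
Let $\psi$ be as in \eqref{mean}. By Schauder theory $\psi$ is $C^1$ in $D(t)\setminus\{0\}$. For $r<t$, Green's formula gives $r^{2-2/d}\int_{\Gamma(r)}F\psi=\int_{\Gamma(r)}w_r\lambda\partial_n\psi$. So \eqref{transport} becomes
\begin{equation}\label{key}
\frac d{dr}\int_{\Gamma(r)}\psi V=r^{2/d-2}\int_{\Gamma(r)}(U\sigma-w_r)\,\lambda\partial_n\psi .
\end{equation}
Suppose that $U\sigma-w_r$ is constant on each front. The right side vanishes because the total flux of $\psi$ is zero. Letting $r\to0$ and $r\to t$ gives \eqref{mean}.

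Conversely, assume \eqref{mean}. Let $g\in C^1(\Gamma(t))$ have mean zero, and solve $L\psi=0$ with $\lambda\partial_n\psi=g$. Then $\psi$ is $C^1$ up to $\Gamma(t)$, so \eqref{key} also holds at $r=t$, where its left side is zero. Thus $U\sigma-w_t$ is orthogonal to every such $g$, and is constant.
\end{proof}

Up to a factor and an additive constant, $w_t$ is the variation $-\partial_tp$ of the Green function, and $V^2/\lambda$ is its boundary value according to Hadamard's formula \cite[Ch.~15]{Ga}. Since $w_t$ depends only on the restriction of $\lambda$ to $D(t)$, the criterion is an equation of Volterra type for $\sigma$.

\subsection{Estimates}

\begin{lem}\label{est}
Let $\Omega$ be a rescaled domain, and let $A$ be a bounded, measurable, symmetric, uniformly positive matrix function. Suppose that $w\in H^1(\Omega)$ satisfies
\[
\int_\Omega A\nabla w\cdot\nabla\varphi=\int_\Omega J\cdot\nabla\varphi\qquad(\varphi\in H^1(\Omega)).
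\]
\begin{enumerate}
\item[(a)] If $A\ge1/S$, then $\osc w\le CS^{1/2}\|A^{-1/2}J\|_{L^{2d}}$, with $C$ independent of $A$.
\item[(b)] If $\Lambda^{-1}\le A\le\Lambda$, then $[w]_{C^\beta(\overline\Omega)}+\|\nabla w\|_{L^\mu}\le C\|J\|_{L^\infty}$, where $\beta>0$, $\mu>2$ and $C$ depend on $A$ only through $\Lambda$.
\item[(c)] If $A$ is also continuous and $1<\nu<\infty$, the problem is uniquely solvable in $W^{1,\nu}/\mathbb R$, and $\|\nabla w\|_{L^\nu}\le C\|J\|_{L^\nu}$. Here $C$ depends on $\nu$, $\Lambda$ and the modulus of continuity of $A$. If $A$ is sufficiently close to $I$ in $L^\infty$, then $C$ is independent of $A$.
\end{enumerate}
The same estimates hold with $H^1_0$ in place of $H^1$.
\end{lem}

\begin{proof}
Part (b) consists of the estimates of De Giorgi--Nash \cite[Ch.~8]{GT} and Meyers \cite{Me}, carried to the boundary by flattening and reflection. Part (c) is the standard $W^{1,\nu}$ theory; see \cite{BW}.

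For (a) we use Stampacchia's truncation. Let $k$ be at least the median of $w$ (in the Dirichlet case, let $k\ge0$), and put $\Omega_k=\{w>k\}$. Testing with $(w-k)_+$ gives
\[
S^{-1}\int_{\Omega_k}|\nabla w|^2\le\int_{\Omega_k}A\nabla w\cdot\nabla w\le\int_{\Omega_k}|A^{-1/2}J|^2 .
\]
For $l>k$, the Sobolev--Poincar\'e and H\"older inequalities now yield
\[
(l-k)|\Omega_l|^{1-1/d}\le C\int_{\Omega_k}|\nabla w|\le CS^{1/2}\|A^{-1/2}J\|_{L^{2d}}|\Omega_k|^{1-1/(2d)} .
\]
Since $1-1/(2d)>1-1/d$, the iteration lemma \cite[Lemme 4.1]{St} bounds $w$ from above as claimed. The same applies to $-w$.
\end{proof}

If $g\in L^\infty(\partial\Omega)$ has mean zero, then $|\int_{\partial\Omega}g\varphi|\le C\|g\|_\infty\|\nabla\varphi\|_{L^1}$. By the Hahn--Banach theorem, the Neumann datum $g$ can be replaced by a field $J$ with $\|J\|_\infty\le C\|g\|_\infty$. The rescaled datum in \eqref{neu} is bounded by $\kappa(t)$, so (a) gives
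\begin{equation}\label{size}
\osc_{D(t)}w_t\le C\kappa(t)\Big(\max_{\oD(t)}\sigma\Big)^{1/2}\|\sigma\|_{d,t}^{1/2},
\end{equation}
where $C$ depends only on the movie. In particular, by \eqref{volt},
\begin{equation}\label{size2}
\sigma\le Re_K(\tau)\quad\Longrightarrow\quad\osc_{D(t)}w_t\le C\eta_KRe_K(t).
\end{equation}

Let $w'_t$ correspond to a second coefficient $\lambda'=1/\sigma'$. The difference $w_t-w_t'$ solves the problem of Lemma \ref{est} with $A=\lambda'$ and $J=(\lambda'-\lambda)\nabla w_t$. Applying (a), H\"older's inequality, and (c) with $\nu=4d$, we get
\begin{equation}\label{lip}
\osc_{D(t)}(w_t-w'_t)\le C\kappa(t)\|\sigma-\sigma'\|_{4d,t}.
\end{equation}
Here $C$ depends on the movie, on the upper and lower bounds of $\lambda$ and $\lambda'$, and on the constant in (c) for $\lambda$.

\begin{lem}\label{holder}
Let $t_1>0$ and $\Lambda^{-1}\le\lambda\le\Lambda$. The function $x\mapsto w_{\tau(x)}(x)$ is H\"older continuous on $\{\tau\ge t_1\}$, with exponent and norm depending on $\lambda$ only through $\Lambda$.
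\end{lem}

\begin{proof}
Put $\tilde w_t=t^{2/d-2}w_t$. Let $t_1\le s<t$ and $\Sigma=D(t)\setminus D(s)$, so that $|\Sigma|=t-s$. Subtract from $\tilde w_t-\tilde w_s$ its mean over $D(s)$, and extend the result from $D(s)$ to a function $z$ with $\|z\|_{H^1(D(t))}\le C\|\nabla z\|_{L^2(D(s))}$. Testing both Neumann problems with $z$ and using Lemma \ref{est}(b), we find
\[
\int_{D(s)}\lambda|\nabla z|^2=\int_\Sigma\big(\dv(zFn)-\lambda\nabla\tilde w_t\cdot\nabla z\big)\le C(t-s)^{1/2-1/\mu}\|z\|_{H^1(D(t))}.
\]
Hence $\|z\|_{H^1(D(s))}\le C(t-s)^{1/2-1/\mu}$. Interpolating with the $C^\beta$ bound in (b), and recalling that $\tilde w_t(0)=\tilde w_s(0)=0$, we obtain $\max_{\oD(s)}|\tilde w_t-\tilde w_s|\le C(t-s)^\gamma$ for some $\gamma>0$. Together with the $C^\beta$ bound in $x$, this proves the lemma.
\end{proof}

\section{The inverse problem}

We now answer the following question.

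\smallskip
\emph{Which weights generate a given movie, and how do they depend on it?}
\smallskip

\begin{thm}\label{stab}
Let weights $\lambda,\lambda'$ with values in $[\Lambda^{-1},\Lambda]$ generate movies $\tau,\tau'$. Let $\Theta:\oD(T)\to\oD{}'(T)$ be a homeomorphism that is a $C^2$ diffeomorphism off the origin and satisfies
\[
\tau'\circ\Theta=\tau,\qquad|\nabla\Theta-I|+|x|\,|\nabla^2\Theta|\le\epsilon\le\tfrac12 .
\]
Then, for every $t\le T$,
\[
\max_{\oD(t)}|\lambda-\lambda'\circ\Theta|\le C\Big(\epsilon+\sup_{0<s\le t}\ \min_{\Gamma(s)}|\lambda-\lambda'\circ\Theta|\Big),
\]
where $C$ depends only on $\tau$, $\Lambda$ and the modulus of continuity of $\lambda$. In particular, two weights that generate the same movie and agree at one point of each front are equal.
\end{thm}

\begin{proof}
Put $h=\sigma-\sigma'\circ\Theta$. At corresponding points, the derivatives of $\tau$ and $\tau'$ of order $j=1,2$ differ by $O(\epsilon|x|^{d-j})$. Hence $U'\circ\Theta=U+O(\epsilon)$. Moreover, $w'_s\circ\Theta$ solves a Neumann problem in $D(s)$ with the uniformly elliptic matrix $(\lambda'\circ\Theta)(I+O(\epsilon))$, and its rescaled datum differs from that of $w_s$ by $O(\epsilon)$. The argument for \eqref{lip} therefore gives
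\[
\osc_{D(s)}(w_s-w'_s\circ\Theta)\le C\big(\epsilon+\kappa(s)\|h\|_{4d,s}\big).
\]
By Proposition \ref{crit} the same bound holds for $\osc_{\Gamma(s)}(Uh)$. Thus
\[
\max_{\Gamma(s)}|h|\le C\Big(\min_{\Gamma(s)}|h|+\epsilon+\kappa(s)\|h\|_{4d,s}\Big).
\]
Let $H=\max_{\oD(t)}|h|/e_K(\tau)$. By \eqref{volt},
\[
H\le C\Big(\epsilon+\sup_{s\le t}\min_{\Gamma(s)}|h|\Big)+C\eta_KH .
\]
Choose $K$ with $C\eta_K\le1/2$. The theorem follows, since $|h|$ is comparable to $|\lambda-\lambda'\circ\Theta|$.
\end{proof}

The \emph{profile} of a weight is the function $M(t)=\max_{\Gamma(t)}\lambda$, with $M(0)=\lambda(0)$. It is positive and continuous on $[0,T]$, and locally H\"older continuous on $(0,T]$. We call any function with these properties \emph{admissible}.

The function $\lambda-\lambda'\circ\Theta$ is at least $M(s)-M'(s)$ at a maximum point of $\lambda$ on $\Gamma(s)$, and at most $M(s)-M'(s)$ at a maximum point of $\lambda'\circ\Theta$. Since $\Gamma(s)$ is connected, it takes this value somewhere. Hence
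\begin{equation}\label{stab2}
\max_{\oD(T)}|\lambda-\lambda'\circ\Theta|\le C\big(\epsilon+\max_{[0,T]}|M-M'|\big).
\end{equation}

\begin{thm}\label{main}
For every normalized movie and every admissible function $M$, there is exactly one weight with profile $M$ that generates the movie.
\end{thm}

\begin{proof}
Uniqueness is \eqref{stab2} with $\Theta$ the identity. For existence put $m=1/M$. Given a positive $\sigma\in C(\oD(T))$, define $\T\sigma(0)=m(0)$ and
\[
\T\sigma=\frac{w_t+c(t)}U\ \text{ on }\Gamma(t),\qquad c(t)=\max_{\Gamma(t)}\big(m(t)U-w_t\big).
\]
The choice of $c(t)$ ensures that
\begin{equation}\label{T}
\min_{\Gamma(t)}\T\sigma=m(t),\qquad U\,\T\sigma\le m(t)\max_{\Gamma(t)}U+\osc_{D(t)}w_t\ \text{ on }\Gamma(t).
\end{equation}
Let $R=2\max m\cdot\max U/\min U$, and choose $K$ so that $C\eta_K\le\frac12\min U$ in \eqref{size2}. Consider the nonempty, closed, bounded, convex set
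\[
\mathcal K=\{\sigma\in C(\oD(T)):\ \min m\le\sigma\le Re_K(\tau)\}.
\]
By \eqref{size2} and \eqref{T}, $\T\sigma$ obeys the two bounds defining $\mathcal K$ whenever $\sigma\in\mathcal K$.

By \eqref{size}, \eqref{T} and $\kappa(0+)=0$, we have $\T\sigma(x)\to m(0)$ as $x\to0$, uniformly for $\sigma\in\mathcal K$. By Lemma \ref{holder}, the functions $c$ on $[t_1,T]$ and $\T\sigma$ on $\{\tau\ge t_1\}$ are H\"older continuous, uniformly for $\sigma\in\mathcal K$, for each $t_1>0$. So $\T$ maps $\mathcal K$ into a compact subset of itself. It is continuous by \eqref{lip}.

Schauder's fixed point theorem gives $\sigma=\T\sigma$. Then $\lambda=1/\sigma$ is a weight, its profile is $M$ by \eqref{T}, and it generates the movie by Proposition \ref{crit}.
\end{proof}

\section{Smooth weights and area preserving diffeomorphisms}

\begin{thm}\label{smooth}
Every normalized standard movie is generated by a weight that is smooth on $\oD(T)$.
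\end{thm}

\begin{proof}
Prolong the movie slightly beyond $T$, labelling the new fronts by volume. It is then enough to prove smoothness in the open set $D(T)$. Choose $t_0$ with $\tau=\tau_0$ on $D(2t_0)$.

Repeat the preceding proof with $c(t)=e_K(t)$ and $\T\sigma(0)=1/U(0)$, on the set
\[
\frac{e_K(\tau)}{2\max U}\le\sigma\le\frac{2e_K(\tau)}{\min U}.
\]
For large $K$, \eqref{size2} gives $|w_t|\le e_K(t)/2$, so this set is invariant. We obtain a generating weight with
\begin{equation}\label{fix}
U\sigma=e_K(t)+w_t\quad\text{on }\Gamma(t).
\end{equation}
For $t<2t_0$ we have $w_t=0$. So on $D(2t_0)$ the function $\sigma$ is a constant multiple of $\exp(K\omega^2|x|^{2d})$, which is smooth.

At a point $x_0$ with $t_0<\tau(x_0)<T$ we use Angenent's parameter trick \cite{An}. Take $d$ smooth vector fields that are supported in $\{t_0<\tau<T\}$ and independent at $x_0$, one of the form $\chi(\tau)X$ and the others tangent to the fronts. Let $\Phi_s$, $s\in\mathbb R^d$, be the composition of their flows for the times $s_1,\dots,s_d$. Then $\Phi_s$ maps $D(t)$ onto $D(\theta_s(t))$, with $\theta_s(t)$ smooth.

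Pulling back \eqref{neu} and \eqref{fix} by $\Phi_s$ gives $\mathcal E(s,\sigma\circ\Phi_s)=0$, where
\[
\mathcal E(s,\varsigma)=\varsigma-\frac{e_K(\theta_s(t))+w^{s,\varsigma}_t}{U\circ\Phi_s}\quad\text{on }\Gamma(t).
\]
Here $w=w_t^{s,\varsigma}$ vanishes at $0$ and solves
\[
\int_{D(t)}\varsigma^{-1}A_s\nabla w\cdot\nabla\varphi=\int_{\Gamma(t)}F_s\varphi\qquad(\varphi\in H^1(D(t))).
\]
The matrix $A_s$ and the datum $F_s$ are smooth in $(s,x)$, with $A_0=I$. For $t\le t_0$ we have $F_s=0$ and $w=0$.

We claim that $\mathcal E$ is a smooth map into $C(\oD(T))$ near $(0,\sigma)\in\mathbb R^d\times C(\oD(T))$. Transplant the domains $\oD(t)$, $t_0\le t\le T$, to $\oD(T)$ by a smooth family of diffeomorphisms fixing $0$. The coefficients become elements of $C([t_0,T]\times\oD(T))$ that depend smoothly on $(s,\varsigma)$, and the data depend smoothly on $s$. By Lemma \ref{est}(c) the corresponding operators on $W^{1,2d}/\mathbb R$ are invertible. Inversion is a smooth operation and $W^{1,2d}\subset C(\oD(T))$, which proves the claim.

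By \eqref{lip}, $\partial_\varsigma\mathcal E(0,\sigma)=I-\mathcal V$, where $|\mathcal Vh|\le C\kappa(t)\|h\|_{4d,t}$ on $\Gamma(t)$. By \eqref{volt}, $\mathcal V$ is a contraction in the norm $\max|h|/e_{K'}(\tau)$ for large $K'$. So $I-\mathcal V$ is invertible. The implicit function theorem shows that the continuous branch of solutions $s\mapsto\sigma\circ\Phi_s$ is smooth near $s=0$. Hence $s\mapsto\sigma(\Phi_s(x_0))$ is smooth, and $s\mapsto\Phi_s(x_0)$ is a chart at $x_0$.
\end{proof}

Combined with Lemma \ref{back}, the theorem shows that every smooth expanding family of topological balls as in that lemma, with $\frac d{dt}|D(t)|=1$, is an elliptic growth of Beltrami type. In the plane this takes the following form.

\begin{cor}\label{converse}
Let $z(t,q)$, $0\le t\le T$, be a smooth solution of \eqref{ap} such that each $z(t,\cdot)$ is a positively oriented embedding of $\mathbb R/2\pi\mathbb Z$. Let $a$ be a point inside the initial curve. Then the curves form an elliptic growth of Beltrami type, with a source of strength $2\pi$ at $a$, for some smooth weight. On each curve, $q$ is the stream function up to an additive constant.
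\end{cor}

\begin{proof}
By \eqref{ap} the normal velocity is $1/|z_q|>0$, and the area grows at the rate $2\pi$. A smooth closed Jordan domain is diffeomorphic to a disc. So Lemma \ref{back} and Theorem \ref{smooth} apply, with $a$ as origin and $2\pi t$ as time. The derivative of the stream function with respect to arc length is $\lambda\partial_np=V=1/|z_q|$, which is also that of $q$.
\end{proof}

\section{Elliptic growth of Schr\"odinger type}

In this section movies are smooth but need not be normalized. A \emph{potential} is a real function $u\in C^\infty(\oD(T))$ such that $-\Delta+u$ has positive first Dirichlet eigenvalue in $D(T)$. It \emph{generates} the movie if \eqref{sch} holds for all $t$. Equivalently, \eqref{mean} holds for the operator $\Delta-u$.

Let $W_t>0$ be the solution of $\Delta W_t=uW_t$ in $D(t)$ with $W_t=V^2$ on $\Gamma(t)$. If $\Delta\psi=u\psi$, then \eqref{transport} and Green's formula give
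\[
\frac d{dr}\int_{\Gamma(r)}\psi V=\int_{\Gamma(r)}\psi\,(\partial_nW_r-F).
\]
As in Proposition \ref{crit}, it follows that $u$ generates the movie if and only if
\begin{equation}\label{crit2}
\partial_nW_t=F\quad\text{on }\Gamma(t)\text{ for all }t .
\end{equation}

Put $\ell_t=\log W_t$ and $v_t=\partial_t\ell_t$. Since $u=\Delta\ell_t+|\nabla\ell_t|^2$ does not depend on $t$, we have $\Delta v_t+2\nabla\ell_t\cdot\nabla v_t=0$. Differentiating $W_{\tau(x)}(x)=V^2(x)$ along $X$ gives $v_t=X\cdot\nabla\log V^2-\partial_nW_t/V$ on $\Gamma(t)$. So for a generating potential
\begin{gather}
\dv(e^{2\ell_t}\nabla v_t)=0\ \text{ in }D(t),\qquad v_t=f:=X\cdot\nabla\log V^2+\dv X\ \text{ on }\Gamma(t),\label{v}\\
\ell_t(x)=\log V^2(x)+\int_{\tau(x)}^tv_s(x)\,ds\qquad(x\neq0).\label{ell}
\end{gather}
The potential does not appear in this system.

\begin{thm}\label{uniqS}
A smooth movie is generated by at most one potential.
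\end{thm}

\begin{proof}
Let $u$ and $u'$ generate the movie. After rescaling, $t^{2-2/d}W_t$ solves an equation with a potential of size $O(t^{2/d})$ and has boundary values $U$. So it tends uniformly to $U(0)$ as $t\to0$. Multiplied by $t^{4-4/d}$, the coefficient in \eqref{v} is therefore uniformly elliptic for $0<t\le T$, and nearly constant for small $t$. The same holds for $u'$.

By \eqref{round}, the rescaled boundary data $tf$ tend in $C^1$ to the constant $2/d-2$. By Lemma \ref{est}(c), the $L^{4d}$ norm $\kappa_1(t)$ of the gradient of the rescaled function $tv_t$ is bounded, and $\kappa_1(0+)=0$.

Put $b(t)=t\max|v_t-v'_t|$, which is bounded by the maximum principle. The function $v_t-v_t'$ vanishes on $\Gamma(t)$. The argument for \eqref{lip}, together with \eqref{ell}, gives
\[
b(t)\le C\kappa_1(t)\|\ell_t-\ell'_t\|_{4d,t},\qquad|\ell_t(x)-\ell'_t(x)|\le\int_{\tau(x)}^tb(s)\frac{ds}s .
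\]
The norms $\|\log(t/\tau)\|_{4d,t}$ are bounded, so $b(t)\le C\kappa_1(t)\sup_{s\le t}b(s)$. Hence $b=0$ on some interval $(0,t_1]$. For $t\ge t_1$ we then have $b(t)\le C\int_{t_1}^tb$, and $b\equiv0$ by Gronwall's lemma. Thus $\ell=\ell'$ and $u=u'$.
\end{proof}

If $u\ge0$, then $\frac d{dt}|D(t)|=1+\int uP\le1$, so a nonnegative potential cannot produce a movie that runs too fast. The next theorem shows that slowing the movie down removes every obstruction.

\begin{thm}\label{exS}
Every standard movie $\tau$ is generated by exactly one potential. More generally, for each $K\ge0$ the movie with the same fronts and with arrival time $\tau_K=\int_0^\tau e^{Ks^2}ds$ is generated by exactly one potential $u_K$. For all large $K$ we have $u_K\ge0$.
\end{thm}

\begin{proof}
Uniqueness is Theorem \ref{uniqS}. Below, $t$, $V$, $X$ and $f$ refer to the movie $\tau$, and constants do not depend on $K$. Let $\tau=\tau_0$ on $D(2t_0)$. We shall solve \eqref{v} together with
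\begin{equation}\label{ellK}
\ell_t(x)=\log V^2(x)+K\tau(x)^2+\int_{\tau(x)}^tv_s(x)\,ds .
\end{equation}
For $s<2t_0$ the datum $f$ is constant on $\Gamma(s)$, and equals the derivative of $\log V^2|_{\Gamma(s)}$ in $s$. So $v_s$ is this constant, whatever the coefficient in \eqref{v}. Hence for $t<2t_0$ the right side of \eqref{ellK} is the smooth function $\log V^2|_{\Gamma(t)}+K\omega^2|x|^{2d}$. It remains to solve the system on $Q=\{(t,x):t_0\le t\le T,\ x\in\oD(t)\}$.

\emph{Step 1: a Lipschitz solution.}
Let $\ell\in C(Q)$ be uniformly Lipschitz in $x$. Define $v_t$ by \eqref{v}, and let $\T\ell$ be the right side of \eqref{ellK}. By the maximum principle $|v_t|\le\max_{\tau\ge t_0}|f|$.

We use the inequality $\|\nabla\varphi\|_\infty^2\le C\|\Delta\varphi\|_\infty\|\varphi\|_\infty$, valid for functions vanishing on the boundary of a smooth bounded domain \cite[Lemma A.2]{BBH}. Apply it to $v_t$ minus a smooth extension of $f$. Since $\Delta v_t=-2\nabla\ell_t\cdot\nabla v_t$, we obtain
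\[
\|\nabla v_t\|_\infty\le C_0(1+\|\nabla\ell_t\|_\infty).
\]
Furthermore,
\begin{equation}\label{grad}
\nabla(\T\ell)_t=Y+\int_{\tau}^t\nabla v_s\,ds,\qquad Y=\nabla\log V^2-f\nabla\tau+2K\tau\nabla\tau .
\end{equation}
The first two terms of $Y$ cancel in $D(2t_0)$, so $|Y|\le C(1+K)$. It follows that the closed convex set
\[
\{\ell\in C(Q):\ |\ell|\le R,\ \ \|\nabla\ell_t\|_\infty\le Re^{2C_0t}\text{ for all }t\}
\]
is invariant under $\T$ when $R=C_1(1+K)$ with $C_1$ large. Its image is uniformly Lipschitz in $(t,x)$, hence precompact.

If $\ell^j\to\ell$ uniformly in this set, then $v^j_t\to v_t$ in $H^1$ for each $t$. The gradient bound makes this convergence uniform in $x$, so $\T$ is continuous. Schauder's theorem gives a fixed point $\ell$, and $\|\nabla v_t\|_\infty\le C(1+K)$.

\emph{Step 2: smoothness.}
Suppose that $\ell\in C^{k,\alpha}(Q)$ with $0<\alpha<1$, which is true for $k=0$. Transplant \eqref{v} to a fixed domain. For $0\le j\le k$, the coefficients are $C^{j,\alpha/2}$ functions of $t$ with values in $C^{k-j,\alpha/2}$. By Schauder theory for equations in divergence form, the solution is a $C^{j,\alpha/2}$ function of $t$ with values in $C^{k+1-j,\alpha/2}$. So $v$ and $\nabla v$ belong to $C^{k,\alpha/2}(Q)$. Now $\partial_t\ell=v$ and \eqref{grad} give $\ell\in C^{k+1,\alpha/2}(Q)$. By induction $\ell$ is smooth.

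\emph{Step 3: the potential.}
By \eqref{v}, the function $u_K=\Delta\ell_t+|\nabla\ell_t|^2$ does not depend on $t$. It is smooth on $\oD(T)$. It is a potential because $e^{\ell_T}$ solves $\Delta W=u_KW$ and is positive up to the boundary.

For the movie $\tau_K$ we have
\[
V_K=Ve^{-K\tau^2},\qquad F_K=Ve^{-2K\tau^2}(2K\tau-\dv X).
\]
The solution $W=\exp(\ell_t-3Kt^2)$ equals $V_K^2$ on $\Gamma(t)$. There, by \eqref{grad} and the definition of $f$,
\[
\partial_nW=V_K^2\,V^{-1}X\cdot Y=V_K^2\,V^{-1}(2K\tau-\dv X)=F_K .
\]
So \eqref{crit2} holds, and $u_K$ generates the movie $\tau_K$.

\emph{Step 4: the sign.}
In $D(2t_0)$ we have $u_K=e^{-K\tau^2}\Delta e^{K\tau^2}\ge0$. At any other point we compute $u_K$ from \eqref{grad} at the time $t=\tau(x)$:
\[
u_K=|Y|^2+\dv Y-\nabla v_\tau\cdot\nabla\tau\ge4K^2\tau^2|\nabla\tau|^2-C(1+K).
\]
This is positive for large $K$.
\end{proof}

\begin{cor}
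Every family of domains as in Lemma \ref{back} is an elliptic growth of Schr\"odinger type for a smooth real potential. After a smooth change of time, it is one for a smooth nonnegative potential.
\end{cor}

\section{Two movies}

We return to the Beltrami type. A subscript $a$ marks the objects attached to a movie issuing from the point $a$.

\begin{thm}\label{two}
There is $\epsilon_0=\epsilon_0(d)>0$ with the following property. Let $\tau_a,\tau_b$ be normalized movies on $[0,T]$ with $a\ne b$. Suppose that, for $c=a$ and $c=b$, the ball $|x-c|\le2|a-b|$ lies in $D_c(T)$, and that in this ball
\begin{equation}\label{near}
\big|\nabla^j\big(\tau_c-\omega|x-c|^d\big)\big|\le\epsilon_0|x-c|^{d-j},\qquad 0\le j\le2 .
\end{equation}
If two positive Lipschitz functions on $\oD_a(T)\cup\oD_b(T)$ generate both movies, then they are proportional.
\end{thm}

\begin{proof}
Normalize the two weights by $\lambda(a)=\lambda'(a)=1$. Let $\Gamma_a^*$ be the front of the first movie through $b$, and $\Gamma_b^*$ the front of the second through $a$. Let $E$ be the union of the two closed domains that they bound. By \eqref{near}, the fronts up to $\Gamma^*_a$ and $\Gamma^*_b$ are $C^2$-close to spheres after rescaling. On them $\kappa\le C\epsilon_0$ and $U=U_0(1+O(\epsilon_0))$, where $U_0$ is the value of $U$ for $\tau_0$. In the next two paragraphs all constants depend only on $d$.

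The connected set $\Gamma_b^*$ contains $a$ and crosses $\Gamma_a^*$, so it meets every front of the first movie up to $\Gamma^*_a$. The same holds with $a$ and $b$ interchanged. Every point of $E$ can thus be joined to a fixed point of $\Gamma_a^*\cap\Gamma_b^*$ along at most two fronts. So the oscillation of a function on $E$ is at most four times the supremum of its oscillations on these fronts.

By Proposition \ref{crit} and \eqref{size}, the oscillation of $\sigma$ on each of these fronts is at most $C\epsilon_0\max_E\sigma$. Hence $\osc_E\sigma\le C\epsilon_0\max_E\sigma$, and $\sigma=1+O(\epsilon_0)$ on $E$. The same is true of $\sigma'$. By the last assertion of Lemma \ref{est}(c), estimate \eqref{lip} now holds with a constant depending only on $d$. For $h=\sigma-\sigma'$ it gives, in the same way, $\osc_Eh\le C\epsilon_0\max_E|h|$. Since $h(a)=0$, we conclude that $h=0$ on $E$ if $\epsilon_0$ is small.

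Let $t^*$ be the largest $t\le T$ such that $h=0$ on $\oD_a(t)\cup\oD_b(t)$. By what we have shown, $\oD_a(t^*)$ and $\oD_b(t^*)$ intersect. Suppose that $t^*<T$.

The two domains are different. Otherwise, integrating \eqref{mean} in time would give $\psi(a)=\psi(b)$ for all solutions $\psi$ that are continuous on the closure of the common domain. The Green functions with poles at $a$ and $b$ would then have the same Cauchy data. They would coincide by unique continuation \cite{Ar}, which is absurd.

As the volumes are equal, neither closed domain contains the other. So the connected set $\oD_b(t^*)$ meets $\Gamma_a(t)$ for all $t$ slightly larger than $t^*$. By Theorem \ref{stab}, $h=0$ on $\oD_a(t)$ for these $t$. By symmetry $h=0$ on $\oD_b(t)$ as well. This contradicts the choice of $t^*$.
\end{proof}

We next verify that smooth media satisfy \eqref{round} and \eqref{near}. For a harmonic pressure, short time regularity of growth from a point is proved by another method in \cite{RW2}.

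\begin{prop}\label{forward}
Let $\lambda$ be smooth and positive near $a$. There are $T,C>0$ such that, for every $b$ near $a$, the weight $\lambda$ generates a movie $\tau_b$ on $[0,T]$ with
\[
\big|\nabla^j\big(\tau_b-\omega|x-b|^d\big)\big|\le C|x-b|^{d+1-j},\qquad0\le j\le3 .
\]
\end{prop}

\begin{proof}
On the ball $B_2$ consider the operator $L$ with the coefficient $\tilde\lambda(y)=\lambda(b+\epsilon y)/\lambda(b)$. For small $h\in C^{3,\alpha}(S^{d-1})$ let $\Omega_h=\{|y|<1+h(y/|y|)\}$. Solve $L\Psi=\chi_{\Omega_h}$ and $LG=\delta_0$ with zero values on $\partial B_2$, and put
\[
\mathcal G(h,\epsilon,b)(\theta)=\theta\cdot\nabla(\Psi-\omega G)\big((1+h(\theta))\theta\big).
\]

The map $\mathcal G$ is smooth with values in $C^{3,\alpha}(S^{d-1})$. To see this, pull back by $y\mapsto(1+\chi(|y|)h(y/|y|))y$, where $\chi$ is a cutoff equal to $1$ near $1$. The coefficients are then in $C^{2,\alpha}$ and depend smoothly on $(h,\epsilon,b)$. By Schauder theory for transmission problems \cite[Ch.~3]{LU}, the pullback of $\Psi$ is $C^{3,\alpha}$ on each side of the unit sphere and depends smoothly on the parameters. Next,
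\[
L\,\partial_j\Psi=\dv\big(\chi_{\Omega_h}\mathbf e_j-\partial_j\tilde\lambda\,\nabla\Psi\big).
\]
The field on the right pulls back to a piecewise $C^{2,\alpha}$ field, and $\Psi$ is smooth near $\partial B_2$. So the same theory applies to $\partial_j\Psi$. The function $G$ is smooth off the origin, jointly with the parameters.

For $h=0$ and $\epsilon=0$, the function $\Psi-\omega G$ vanishes in the shell $1\le|y|\le2$. Hence $\mathcal G(0,0,b)=0$. Also, $\partial_h\mathcal G(0,0,b)$ sends $h$ to the exterior radial derivative of the single layer potential with density $h$ that vanishes on $\partial B_2$. This operator is $\Lambda_+(\Lambda_++\Lambda_-)^{-1}$. Here $\Lambda_-$ and $\Lambda_+$ are the Dirichlet-to-Neumann maps on the unit sphere for the ball and for the shell, the latter with zero data on $\partial B_2$. Both $\Lambda_+$ and $\Lambda_++\Lambda_-$ are isomorphisms from $C^{4,\alpha}$ onto $C^{3,\alpha}$. The implicit function theorem therefore gives a smooth solution $h(\epsilon,b)$ of $\mathcal G=0$ with $h(0,b)=0$.

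For this $h$, the function $\Psi-\omega G$ solves a homogeneous oblique derivative problem in $B_2\setminus\overline\Omega_h$ and vanishes on $\partial B_2$. By Hopf's lemma it vanishes outside $\Omega_h$. Green's formula then gives $\int_{\Omega_h}\psi=\omega\psi(0)$ for all solutions $\psi$ near $\overline\Omega_h$. So the domains $D_b(t)=b+\epsilon\Omega_{h(\epsilon,b)}$, with $t=\omega\epsilon^d$, satisfy $\int_{D_b(t)}\psi=t\psi(b)$ for solutions of the original equation. Differentiation in $t$, and passage to the limit from inside, give \eqref{mean}. The bounds on $\tau_b$ follow by solving $|x-b|=\epsilon(1+h(\epsilon,b)(\theta))$ for $\epsilon$.
\end{proof}

\begin{cor}
Let $\lambda$ be a smooth weight, and let $b\ne a$ be sufficiently close to $a$. Continue the two movies of Proposition \ref{forward} to any common time $T$ up to which both remain movies. Then they determine $\lambda$ on $\oD_a(T)\cup\oD_b(T)$, among positive Lipschitz functions, up to a constant factor.
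\end{cor}

\section{Examples}

\subsection{Example: concentric balls}
For $\tau=\tau_0$ we have $w_t=0$, and $U$ is constant. By Proposition \ref{crit}, a weight generates this movie if and only if it is radial. So the weights found in \cite[Section 6]{KMP} are the only ones for this movie.

\subsection{Example: transformations of the weight}
It was suggested in \cite{KMP} that the movie is unchanged if $\lambda$ is replaced by a function of $\lambda$, or is multiplied by a function of the pressure. The first suggestion fails in general. The weights $e^{x_1}$ and $e^{2x_1}$ agree on a hyperplane that meets every front, so by Theorem \ref{stab} they generate different movies.

Since the pressure changes with time, we read the second suggestion as multiplication by $g(\tau)$. Suppose that $g$ is strictly monotone and that $\lambda$ and $\lambda'=g(\tau)\lambda$ generate the same movie. Fix $t$ and normalize $g(t)=1$. By Proposition \ref{crit}, $w_t-w'_t$ is constant on $\Gamma(t)$. So the energy
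\[
t^{2-2/d}\int_{\Gamma(t)}Fw_t=\max_\varphi\Big(2t^{2-2/d}\int_{\Gamma(t)}F\varphi-\int_{D(t)}\lambda|\nabla\varphi|^2\Big)
\]
is the same for both weights. But $\lambda'-\lambda$ has a strict sign in $D(t)$, which forces $F=0$ on $\Gamma(t)$. Thus this transformation can preserve a movie only when $F\equiv0$.

\subsection{Example: explicit solutions of \eqref{ap}}
Section 8 of \cite{KMP} considers curves of the forms
\[
z=re^{iq}+\frac{A_1}{e^{iq}-a_1}+\frac{A_2}{e^{iq}-a_2},\qquad z=re^{iq}+ae^{i(1-k)q}+be^{i(1+k)q}
\]
with time dependent parameters, and asks for their weights. By Corollary \ref{converse}, a smooth weight exists on every compact time interval on which these curves solve \eqref{ap} and are embedded and positively oriented. It is far from unique. Each normalized continuation to the source and each admissible profile give a weight by Theorem \ref{main}.

\section{Conclusions}

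For growth of Beltrami type, a movie is constrained only by its volume and determines the medium up to one function of time. A second movie from a nearby source reduces this freedom to a constant factor. For growth of Schr\"odinger type, every standard movie corresponds to exactly one potential.

Several questions are not settled here. We do not know whether Theorem \ref{two} holds for arbitrary pairs of sources, or whether the weight in Corollary \ref{converse} can be chosen real analytic when the curves are analytic. Our weights are obtained as fixed points and not in closed form. Fronts that develop singularities or change topology are also outside the scope of this article.

\end{document}
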